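\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\sO{{\mathcal O}}
\newcommand\PP{{\mathbb P}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\one{{\mathbf 1}}

\begin{document}
\title{Sharp Cohomological Splitting Criteria for Vector Bundles on Multiprojective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\def\thefootnote{}\footnotetext{Keywords: Horrocks criterion; multiprojective spaces; Koszul complexes.}}

\begin{abstract}
We determine all the families of line bundles on $\PP^n\times\PP^m$ whose direct sums can be characterized by the vanishing of intermediate cohomology. The splitting theorem behind this classification holds for any number of factors. On $\PP^{n_1}\times\dots\times\PP^{n_s}$, the line bundles $\sO(c_1,\dots,c_s)$ with $|c_i-c_j|\le r$ form such a family exactly when $r\le\min n_j$.
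\end{abstract}

\section{Introduction}\label{S1}

By Horrocks' theorem \cite{Ho}, a vector bundle on $\PP^n$ with no intermediate cohomology \emph{splits}, that is, it is a direct sum of line bundles. On a product
$$X=\PP^{n_1}\times\dots\times\PP^{n_s},\qquad s\ge2,\quad n_j\ge 1,\quad d=n_1+\dots+n_s,$$
line bundles do have intermediate cohomology. One therefore fixes a family of line bundles $\sO(c)$, $c\in\Sigma\subseteq\ZZ^s$, and looks for vanishing conditions which characterize their direct sums. The families most studied are
$$\Sigma_r=\{c\in\ZZ^s:\ |c_i-c_j|\le r\ \text{ for all } i,j\},\qquad r\ge0 .$$
Ballico and Malaspina characterized the sums from $\Sigma_0$ and from $\Sigma_1$ on $\PP^n\times\PP^m$ \cite[Theorems 1.3 and 1.4]{BM}, and gave versions for more factors. For an earlier approach see \cite{CM}. Miyazaki treated $\Sigma_2$ for $n,m\ge 2$ \cite[Theorem 1.1]{Mi1} and $\Sigma_n$ on $\PP^n\times\PP^n$ \cite[(6.2)]{Mi2}, and asked for an extension of the latter result to $(\PP^n)^s$ \cite[Question 6.3]{Mi2}. Schreyer \cite{Sc} treated the powers of an ample line bundle on any $X$. Eisenbud, Erman and Schreyer \cite[Theorem 7.2]{EES} proved that a bundle splits if its whole cohomology table is that of a sum of line bundles with totally ordered degrees. See \cite{Sa} for a toric analogue.

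We ask which families admit a criterion at all. It is enough to examine the longest possible list of vanishing conditions, which is the list used in \cite{Sc}.

\begin{definition}\label{d1}
A coherent sheaf $E$ on $X$ is \emph{dominated} by $\Sigma\subseteq\ZZ^s$ if, for $0<i<d$ and $a\in\ZZ^s$,
$$H^i(\sO(a+c))=0\ \text{ for all } c\in\Sigma\quad\Longrightarrow\quad H^i(E(a))=0 .$$
We say that $\Sigma$ \emph{forces splitting} if every vector bundle dominated by $\Sigma$ splits. We call $\Sigma$ a \emph{Horrocks set} if every such bundle is a direct sum of line bundles $\sO(c)$ with $c\in\Sigma$.
\end{definition}

Thus $\Sigma$ is a Horrocks set if and only if some list of conditions $H^i(E(a))=0$ with $0<i<d$ characterizes the sums from $\Sigma$. If $\Sigma$ is nonempty and invariant under translation by an ample class, as $\Sigma_r$ is, no such condition with $i=0$ or $i=d$ is available anyway.

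For two factors we give a complete answer.

\begin{theorem}\label{t1}
A set $\Sigma\subseteq\ZZ^2$ is a Horrocks set for $\PP^n\times\PP^m$ if and only if, whenever it contains points $(u,v+h)$ and $(u+w,v)$ with $w,h\ge0$, the following hold:
\begin{enumerate}
\item[(a)] $\Sigma$ contains every lattice point of the rectangle $[u,u+w]\times[v,v+h]$;
\item[(b)] if $w>n$ then $h<n$, and if $h>m$ then $w<m$.
\end{enumerate}
Condition (b) alone is necessary and sufficient for $\Sigma$ to force splitting.
\end{theorem}

For instance, the band $-q\le c_2-c_1\le p$ is a Horrocks set exactly when $p+q\le2\min(n,m)$. The statement of \cite[Theorem 2.5]{Mi1}, as reproduced in \cite[\S2]{Ma}, allows all $p\le n$ and $q\le m$. For $n\ne m$ that range is too large. The simplest counterexample is a nontrivial extension of $\sO(2,0)$ by $\sO(0,1)$ on $\PP^1\times\PP^2$.

For any number of factors, call $\Sigma$ \emph{thin} if there are no $c,c'\in\Sigma$ and $i\neq j$ with
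\begin{equation}\label{thick}
c_i-c_i'\ge n_i+1\qquad\text{and}\qquad c_j'-c_j\ge n_i .
\end{equation}
Call a subset $K\subseteq[s]=\{1,\dots,s\}$ \emph{proper} if $K\ne\emptyset,[s]$. Let $\overline\Sigma\supseteq\Sigma$ be the set of $b\in\ZZ^s$ such that for every proper $K$ there is $c\in\Sigma$ with $c_k\le b_k$ for $k\in K$ and $c_k\ge b_k$ for $k\notin K$.

\begin{theorem}\label{t2}
For $\Sigma\subseteq\ZZ^s$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\Sigma$ is thin;
\item[(ii)] for every $J\subseteq[s]$ with $|J|\ge2$, the projection of $\Sigma$ to $\ZZ^J$ forces splitting on $\prod_{j\in J}\PP^{n_j}$;
\item[(iii)] the same holds for every $J$ with $|J|=2$.
\end{enumerate}
In this case a torsion-free sheaf on $X$ is dominated by $\Sigma$ if and only if it is a direct sum of line bundles $\sO(b)$ with $b\in\overline\Sigma$.
\end{theorem}

Totally ordered sets are thin, so this contains the theorems of \cite{Sc} and \cite{EES} quoted above (Corollary \ref{c1}). For the sets $\Sigma_r$ we find the exact range on every multiprojective space, with a list of conditions which is finite up to twists by $\sO(t,\dots,t)$. We write $n_K=\sum_{k\in K}n_k$.

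\begin{theorem}\label{t3}
The set $\Sigma_r$ is a Horrocks set for $X$ if and only if $r\le\min_jn_j$. In this range the following are equivalent for a vector bundle $E$:
\begin{enumerate}
\item[(1)] for $0<i<d$, all $t\in\ZZ$ and all $a$ with $-n_j-1\le a_j\le0$ for every $j$, we have
$$H^i(E(t,\dots,t)\otimes\sO(a))=0,$$
unless there is $K\subseteq[s]$ with $n_K=i$ and $a_k+n_k+1\le a_{k'}+r$ for all $k\in K$, $k'\notin K$;
\item[(2)] $E$ is a direct sum of line bundles $\sO(c)$ with $c\in\Sigma_r$.
\end{enumerate}
\end{theorem}

The case $r=n_1=\dots=n_s=n$ answers Miyazaki's question. A criterion for this case is stated in \cite[\S1]{Ma}, but for $s\ge3$ its conditions are also satisfied by $\sO(-n-1,\dots,-n-1,0)$, which is not in the family.

As in \cite{BM} and \cite{Mi1}, we split off summands by combining Koszul connecting maps with Serre duality. We also move nonzero cohomology along coordinate lines, which is an elementary form of the exactness of the strands of a Tate resolution (\cite{EES}, \cite{Sc}). The new ingredient, developed in Section \ref{S2}, is to label each nonzero cohomology group by a subset of $[s]$. For thin $\Sigma$ the labels change monotonically under these moves.

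In Section \ref{S3} we construct the bundles which show that the bounds are sharp, and we prove the three theorems. For $s\ge3$ we do not classify all Horrocks sets. We show at the end that, in contrast with Theorem \ref{t1}, the property of forcing splitting can then no longer be tested on pairs of points.

The ground field is algebraically closed, of any characteristic.

\section{Admissible Pairs on $\PP^{n_1}\times\dots\times\PP^{n_s}$}\label{S2}

Let $e_1,\dots,e_s$ be the standard basis of $\ZZ^s$. Put $\one=(1,\dots,1)$ and $\nu_K=\sum_{k\in K}(n_k+1)e_k$, so that $\omega_X=\sO(-\nu_{[s]})$. The Koszul complex of the $j$-th factor,
$$0\to\sO(-(n_j+1)e_j)\to\sO(-n_je_j)^{n_j+1}\to\dots\to\sO(-e_j)^{n_j+1}\to\sO\to0,$$
represents a generator $\kappa_j$ of $H^{n_j}(\sO(-(n_j+1)e_j))$. For a coherent sheaf $E$ we also write $\kappa_j$ for the cup product
$$\kappa_j:H^i(E(a))\longrightarrow H^{i+n_j}(E(a-(n_j+1)e_j)).$$
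The first lemma isolates the argument used in the proof of \cite[Theorem 1.4]{BM}.

\begin{lemma}\label{l1}
\begin{enumerate}
\item[(i)] This map is injective if $H^{i+l-1}(E(a-le_j))=0$ for $1\le l\le n_j$.
\item[(ii)] It is surjective if $H^{i+l}(E(a-le_j))=0$ for $1\le l\le n_j$.
\item[(iii)] If $\kappa_s\cdots\kappa_1:H^0(E(b))\to H^d(E(b)\otimes\omega_X)$ is nonzero, then $\sO(-b)$ is a direct summand of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Koszul complex is locally split, so it stays exact after tensoring with $E(a)$. Break it into short exact sequences. Up to sign, $\kappa_j$ is the composite of the $n_j$ connecting maps. In its long exact sequence, the $l$-th of these is preceded by copies of $H^{i+l-1}(E(a-le_j))$ and followed by copies of $H^{i+l}(E(a-le_j))$. This gives (i) and (ii).

For (iii), put $\kappa=\kappa_s\cdots\kappa_1$ and take a section $\sigma$ with $\kappa\sigma\ne0$. By Serre duality there is $\varphi:E(b)\to\sO$ with $\kappa\,\varphi(\sigma)=\varphi_*(\kappa\sigma)\neq0$. So $\varphi\circ\sigma$ is a nonzero scalar.
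\end{proof}

\begin{definition}\label{d2}
Fix $\Sigma\subseteq\ZZ^s$. A pair $(K,a)$, with $K\subseteq[s]$ and $a\in\ZZ^s$, is \emph{admissible} if $K$ is not proper, or if there is $c\in\Sigma$, called a \emph{witness}, with
$$a_k+c_k\le-n_k-1\ \ (k\in K),\qquad a_k+c_k\ge0\ \ (k\notin K).$$
It is \emph{active} for a sheaf $E$ if it is admissible and $H^{n_K}(E(a))\ne0$.
\end{definition}

By the K\"unneth formula, $E$ is dominated by $\Sigma$ if and only if for every nonzero group $H^i(E(a))$, $0\le i\le d$, there is an admissible pair $(K,a)$ with $n_K=i$.

\begin{lemma}\label{l2}
Let $\Sigma$ be thin and $l\ge1$. If $(K,a)$ and $(K',a+le_j)$ are admissible and $n_K-n_{K'}=l-1$, then $K'\subseteq K$.
\end{lemma}

\begin{proof}
Suppose that $k'\in K'\setminus K$. Since $n_K\ge n_{K'}$, the set $K\setminus K'$ is nonempty too. So $K$ and $K'$ are proper, and the two pairs have witnesses $c$ and $c'$. From $a_{k'}+c_{k'}\ge0$ and $a_{k'}+c'_{k'}\le-n_{k'}-1$ we get
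$$c_{k'}-c'_{k'}\ge n_{k'}+1 .$$
If some $k\in K\setminus K'$ is different from $j$, we get $c'_k-c_k\ge n_k+1$ in the same way. This is an instance of (\ref{thick}), taking for $i$ whichever of $k,k'$ has the factor of smaller dimension, and exchanging $c,c'$ if necessary.

Hence $K\setminus K'=\{j\}$, and $l-1=n_K-n_{K'}\le n_j-n_{k'}$. Now $a_j+c_j\le-n_j-1$ and $a_j+l+c_j'\ge0$ give
$$c_j'-c_j\ge n_j+1-l\ge n_{k'} .$$
This is (\ref{thick}) with $i=k'$, again a contradiction.
\end{proof}

\begin{proposition}\label{p1}
Let $\Sigma$ be thin and let $E$ be a torsion-free sheaf dominated by $\Sigma$. There is an integer $T$ such that every active pair $(K,a)$ has the following properties.
\begin{enumerate}
\item[(i)] For each $j$ there are $l,l'\ge1$ and active pairs $(K^+,a-le_j)$ and $(K^-,a+l'e_j)$ with $K^-\subseteq K\subseteq K^+$.
\item[(ii)] $a_j<T$ for $j\in K$, and $a_j>-T$ for $j\notin K$.
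\item[(iii)] There is $b\in\ZZ^s$ with $H^0(E(b))\ne0$ and $b_k=a_k$ for all $k\notin K$.
\item[(iv)] If $H^{n_K}(E(a-te_j))\ne0$ for all $t\ge0$, then $j\in K$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i): By Lemma \ref{l1}(i), $H^{n_K+l-1}(E(a-le_j))\ne0$ for some $1\le l\le n_j+1$; the value $l=n_j+1$ corresponds to the target of $\kappa_j$. Similarly, Lemma \ref{l1}(ii), applied to the map $\kappa_j$ with target $H^{n_K}(E(a))$, gives $H^{n_K-l'+1}(E(a+l'e_j))\neq0$ for some $1\le l'\le n_j+1$. Domination provides $K^+$ and $K^-$, and Lemma \ref{l2} gives the inclusions.

(ii): The sheaf $E$ is a subsheaf of a sum of line bundles, and also a quotient of one. So we can choose $T$ such that $H^0(E(a))=0$ as soon as some $a_j\le-T$, and $H^d(E(a))=0$ as soon as some $a_j\ge T$. This settles the case $\Sigma=\emptyset$. Otherwise fix $c^0\in\Sigma$ and enlarge $T$ so that $T\ge|c^0_j|+n_j+1$ for all $j$.

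Suppose that some active pair $(K,a)$ has $j\in K$ and $a_j\ge T$, and take one with $K$ maximal. Then $K\ne[s]$; choose $k\notin K$. By repeated use of (i) and the maximality of $K$, the pair $(K,a-te_k)$ is active for arbitrarily large $t$. A witness $c$ for it satisfies $c^0_j-c_j\ge n_j+1$ and $c_k\ge t-a_k$. For large $t$ this contradicts thinness.

Suppose instead that $j\notin K$ and $a_j\le-T$, with $K$ minimal. Then $K\neq\emptyset$; choose $k\in K$. Now $(K,a+te_k)$ is active for arbitrarily large $t$. A witness satisfies $c_j-c^0_j\ge n_j+1$ and $c_k\le-t-a_k$, which again contradicts thinness.

(iii): We use induction on $|K|$, the case $K=\emptyset$ being trivial. Choose $j\in K$ and increase $a_j$ repeatedly by means of (i). By (ii) the subset cannot remain equal to $K$. So we reach an active pair $(K',a+te_j)$ with $K'\subsetneq K$, to which the inductive hypothesis applies.

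(iv): Choose active pairs $(K_t,a-te_j)$ with $n_{K_t}=n_K$ and $K_0=K$. Lemma \ref{l2} with $l=1$ gives $K_t\subseteq K_{t+1}$, hence $K_t=K$ for all $t$. Then $j\in K$ by (ii).
\end{proof}

\section{Splitting Criteria and Their Limits}\label{S3}

We begin with the obstruction, which is a Koszul syzygy bundle.

\begin{proposition}\label{p2}
Let $n\le m$. On $\PP^n\times\PP^m$ there is a non-split vector bundle $Z$ such that $H^i(Z(a))\ne0$ only in the following cases:
$$\begin{array}{llll}
i=0,&a_1\ge0,&a_2\ge0;\\
i=n,&a_1\le0,&a_2\ge0;\\
i=m,&a_1\ge0,&a_2\le n-m-1;\\
i=n+m,&a_1\le0,&a_2\le n-m-1.
\end{array}$$
In these cases $H^i(\sO(a+c))\neq0$ for $c=(0,0)$, $(-n-1,0)$, $(0,-n)$, $(-n-1,-n)$ respectively.
\end{proposition}

\begin{proof}
Let $x_0,\dots,x_n$ be coordinates on $\PP^n$, and let $y_1,\dots,y_n$ be linear forms defining a subspace $L\cong\PP^{m-n}$ of $\PP^m$. Together they give a surjection
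$$W=\sO(-1,0)^{n+1}\oplus\sO(0,-1)^n\longrightarrow\sO .$$
Let $N$ be its kernel and put $Z=\bigwedge^nN$. The exact sequence
$$0\to\Omega_{\PP^n}\boxtimes\sO\to N\to\sO(0,-1)^n\to0$$
gives a filtration of $Z$ whose quotients are sums of copies of $\Omega^{n-j}_{\PP^n}\boxtimes\sO(-j)$, $0\le j\le n$. By Bott's formula, $\Omega^{n-j}_{\PP^n}(a_1)$ can have cohomology only in degree $0$ if $a_1>0$, and only in degree $n$ if $a_1<0$. So for $a_1\ne0$ the vanishing follows from the K\"unneth formula.

For $a_1=0$ we use the exact Koszul complex
$$0\to Z\to\textstyle\bigwedge^nW\to\dots\to W\to\sO\to0 .$$
The terms after $Z$ are sums of line bundles $\sO(-i,-j)$ with $0\le i\le n$. Those with $i>0$ have zero derived direct image under the projection $p_2$ to $\PP^m$. Those with $i=0$ form a subcomplex, the Koszul complex of $y_1,\dots,y_n$. Hence $Rp_{2*}Z\cong\sO_L[-n]$ and
$$H^i(Z(0,a_2))\cong H^{i-n}(\sO_L(a_2)).$$
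This group is nonzero only in the second or the third case, also when $L$ is a point. Finally, $R^np_{2*}Z\cong\sO_L$ is not locally free, so $Z$ does not split.
\end{proof}

\begin{remark}\label{r1}
(a) If (\ref{thick}) holds with $n_i>n_j$, it also holds after exchanging $i,j$ and $c,c'$. So a set which is not thin satisfies (\ref{thick}) with $n_i\le n_j$.

(b) Let $i\ne j$ and $n_i\le n_j$. By the K\"unneth formula, the pull-back of $Z$ from $\PP^{n_i}\times\PP^{n_j}$ to $X$ is dominated by $\{0,-(n_i+1)e_i\}+\{0,-n_ie_j\}$. It does not split, since it restricts to $Z$. Hence a set containing a translate of these four points does not force splitting.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t2}]
We first prove the last assertion for a thin set $\Sigma$. If $b\in\overline\Sigma$, then $\sO(b)$ is dominated by $\Sigma$ by the K\"unneth formula. Conversely, let $E\ne0$ be torsion-free and dominated by $\Sigma$. Number the factors so that $n_1\le\dots\le n_s$.

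By Proposition \ref{p1}(ii), the vectors $b$ with $H^0(E(b))\ne0$ are bounded below in each coordinate. Choose one with $(b_s,b_{s-1},\dots,b_1)$ lexicographically least, and put $a^j=b-\nu_{[j]}$, where $[j]=\{1,\dots,j\}$. We show by induction on $j$ that the pair $([j],a^j)$ is active and that
$$\kappa_j:H^{n_{[j-1]}}(E(a^{j-1}))\longrightarrow H^{n_{[j]}}(E(a^j))$$
is injective. The pair $(\emptyset,a^0)$ is active by the choice of $b$.

Suppose that $([j-1],a^{j-1})$ is active and that $\kappa_j$ is not injective. Lemma \ref{l1}(i) gives an active pair $(K,a^{j-1}-le_j)$ with $1\le l\le n_j$ and $n_K=n_{[j-1]}+l-1$. By Lemma \ref{l2}, $K\supseteq[j-1]$. Since $l-1<n_k$ for all $k\ge j$, we get $K=[j-1]$. Proposition \ref{p1}(iii) now gives $b'$ with $H^0(E(b'))\ne0$, $b'_j<b_j$, and $b'_k=b_k$ for $k>j$. This contradicts the choice of $b$. So $\kappa_j$ is injective.

Let $x$ be a coordinate on $\PP^{n_j}$ and $t\ge0$. Multiplication by $x^t$ maps $H^{n_j}(\sO(-(n_j+1+t)e_j))$ onto $H^{n_j}(\sO(-(n_j+1)e_j))$. So the nonzero map $\kappa_j$ factors through $H^{n_{[j]}}(E(a^j-te_j))$, and all these groups are nonzero. Take an active pair $(K,a^j)$ with $n_K=n_{[j]}$. Then $K\supseteq[j-1]$ by Lemma \ref{l2} with $l=n_j+1$, and $j\in K$ by Proposition \ref{p1}(iv). Hence $K=[j]$, which completes the induction.

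By Lemma \ref{l1}(iii), $\sO(-b)$ is a direct summand of $E$. A complement is again torsion-free and dominated by $\Sigma$. So $E$ splits, by induction on the rank.

Now let $\sO(b)$ be any summand of $E$, let $K$ be proper, and put $a=-b-\nu_K$. For $j\in K$ and $t\ge0$ we have $H^{n_K}(E(a-te_j))\ne0$. Take an active pair $(K',a)$ with $n_{K'}=n_K$. By Proposition \ref{p1}(iv), $K'\supseteq K$, so $K'=K$. A witness $c$ satisfies $c_k\le b_k$ for $k\in K$ and $c_k\ge b_k$ for $k\notin K$. Thus $b\in\overline\Sigma$.

$(i)\Rightarrow(ii)$ follows, because projections of thin sets are thin. $(ii)\Rightarrow(iii)$ is trivial.

$(iii)\Rightarrow(i)$. Suppose that $\Sigma$ is not thin. By Remark \ref{r1}(a), its projection to some $\PP^n\times\PP^m$ with $n\le m$ contains points $c,c'$ with $c_1-c_1'\ge n+1$ and $c_2'-c_2\ge n$. After a translation, $c'=(-n-1,0)$, $c_1\ge0$ and $c_2\le-n$. Then $H^n(\sO(a+c'))\neq0$ in the second case of Proposition \ref{p2}, and $H^m(\sO(a+c))\ne0$ in the third. So this projection dominates the non-split bundle $Z$.
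\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Condition (b) says that $\Sigma$ is thin. By Theorem \ref{t2} with $s=2$, this holds if and only if $\Sigma$ forces splitting. In that case the dominated bundles are the sums from $\overline\Sigma$, so $\Sigma$ is a Horrocks set if and only if $\overline\Sigma=\Sigma$. For $s=2$ the set $\overline\Sigma$ consists of the lattice points of the rectangles in (a).
\end{proof}

\begin{corollary}\label{c1}
\begin{enumerate}
\item[(i)] For $p,q\ge0$, the band $\{-q\le c_2-c_1\le p\}$ is a Horrocks set for $\PP^n\times\PP^m$ if and only if $p+q\le2\min(n,m)$.
\item[(ii)] The box $\prod_j\{0,\dots,r_j\}$ is a Horrocks set for $X$ if and only if $r_i>n_i$ implies $r_j<n_i$ for all $j\ne i$.
\item[(iii)] A subset of $\ZZ^s$ which is totally ordered for the componentwise order forces splitting. If any two of its elements differ in every coordinate, it is a Horrocks set.
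\end{enumerate}
\end{corollary}

\begin{proof}
(i): Condition (a) of Theorem \ref{t1} holds, and the rectangles which occur are those with $w+h\le p+q$.

(ii): A box satisfies $\overline\Sigma=\Sigma$, and the stated condition says that it is thin. Apply Theorem \ref{t2} if the condition holds, and Remark \ref{r1} if it fails.

(iii): Such a set is thin. For $b\in\overline\Sigma$, the subset $K=\{1\}$ and its complement give $c,c'\in\Sigma$ with $c_1\le b_1\le c_1'$ and $c_k\ge b_k\ge c_k'$ for $k>1$. Under the second hypothesis this forces $c=c'=b$.
\end{proof}

We turn to Theorem \ref{t3}. There only twists near the diagonal are controlled, so the summand must be chosen differently. For proper $K$, the pair $(K,b-\nu_K)$ is admissible for $\Sigma_r$ if and only if
\begin{equation}\label{adm}
b_k-b_{k'}\le r\qquad\text{for all } k\in K,\ k'\notin K .
\end{equation}
Indeed, a witness gives $b_k-b_{k'}\le c_{k'}-c_k\le r$. Conversely, with $\mu=\max_{k\in K}b_k$, the vector equal to $-\mu$ on $K$ and to $r-\mu$ outside $K$ is a witness. So the exceptions in condition (1) are exactly the admissible pairs.

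Put $V_K(b)=H^{n_K}(E(b-\nu_K))$. Call $(K,b)$ \emph{marked} if $K$ is proper, $b\in\Sigma_r\setminus\Sigma_0$, $b_k\ge b_{k'}$ for all $k\in K$ and $k'\notin K$, and $V_K(b)\ne0$.

\begin{lemma}\label{l3}
Let $r\le\min n_k$, and let $E$ satisfy condition (1) of Theorem \ref{t3}. Let $j\notin J\subseteq[s]$ and $I=J\cup\{j\}$. Let $b\in\Sigma_r$ satisfy $b_k\ge b_j$ for $k\in J$ and $b_k\le b_j$ for $k\notin I$. Consider $\kappa_j:V_J(b)\to V_I(b)$.
\begin{enumerate}
\item[(i)] If $J\ne\emptyset$ and $\kappa_j$ is not injective, then $(J,b-e_j)$ is marked.
\item[(ii)] If $I\ne[s]$ and $\kappa_j$ is not surjective, then $(I,b+e_j)$ is marked.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{l1}, $H^i(E(a))\ne0$ for some $a=b-\nu_J-le_j$ with $1\le l\le n_j$, where $i=n_J+l-1$ in case (i) and $i=n_J+l$ in case (ii). In both cases $0<i<d$ and $n_J\le i\le n_I$. Since $r\le n_k$, we have $-n_k-1\le a_k-b_j\le0$ for all $k$. So condition (1), with $t=b_j$, gives $K$ with $n_K=i$ such that $\beta=a+\nu_K$ satisfies (\ref{adm}). Put $\varepsilon=\beta-b=\nu_K-\nu_J-le_j$. As $b\in\Sigma_r$,
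\begin{equation}\label{eps}
\varepsilon_k-\varepsilon_{k'}\le2r\qquad\text{for all } k\in K,\ k'\notin K .
\end{equation}

Suppose that $k\in K\setminus I$, so $\varepsilon_k=n_k+1$. An index $k'\in J\setminus K$ would have $\varepsilon_{k'}=-n_{k'}-1$, contrary to (\ref{eps}). Hence $K\supseteq J\cup\{k\}$. Then $j\notin K$ because $i\le n_I$, and $l\ge i-n_J\ge n_k$. This gives $\varepsilon_k-\varepsilon_j\ge2n_k+1$, contrary to (\ref{eps}). So $K\subseteq I$.

Suppose that $k'\in J\setminus K$. Then $j\in K$ because $i\ge n_J$. From $n_J+l-1\le i\le n_I-n_{k'}$ we get $\varepsilon_j=n_j+1-l\ge n_{k'}$. This gives $\varepsilon_j-\varepsilon_{k'}\ge2n_{k'}+1$, contrary to (\ref{eps}). So $K=J$ or $K=I$.

In case (i) we have $i<n_I$, so $K=J$, $l=1$ and $\beta=b-e_j$. In case (ii) we have $i>n_J$, so $K=I$, $l=n_j$ and $\beta=b+e_j$. In both cases $V_K(\beta)\neq0$, $\beta\notin\Sigma_0$, and $\beta_k\ge\beta_{k'}$ for $k\in K$, $k'\notin K$. Together with (\ref{adm}), these inequalities give $\beta\in\Sigma_r$.
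\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
If $r>\min n_j$, then $\Sigma_r\supseteq\{0,\dots,r\}^s$ does not force splitting, by Remark \ref{r1}(b). Assume that $r\le\min n_j$. Every bundle dominated by $\Sigma_r$ satisfies (1), so it remains to prove $(1)\Rightarrow(2)$. By induction on the rank, it is enough to split off one line bundle of the family from $E\ne0$.

Suppose first that there is no marked pair. Then $H^i(E(t\one+a))=0$ whenever $0<i<d$, $-n_j\le a_j\le0$ for all $j$, and $\sum a_j=-i$. Indeed, otherwise (1) gives a set $K$ for which $(K,t\one+a+\nu_K)$ is marked. These are the conditions of the criterion of \cite{BM} for $\Sigma_0$, whose argument we recall. Let $t$ be the largest integer with $H^d(E(t\one)\otimes\omega_X)\ne0$. For this $t$ the above vanishing holds for $i=d$ as well. So the only term of total degree $0$ in the Beilinson spectral sequence of $E(t\one)$ is $H^0(E(t\one))\otimes\sO$, and $E(t\one)$ is globally generated. By Serre duality it has a nonzero map to $\sO$. Hence $\sO(-t\one)$ is a summand of $E$.

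Suppose now that marked pairs exist. We claim:
\begin{quote}
$(*)$ If $(K,b)$ is marked, there is a marked pair $(\{k\},b')$ with $b'_i\ge b_i$ for $i\in K$ and $b'_i=b_i$ for $i\notin K$.
\end{quote}
If $|K|\ge2$, choose $j\in K$ with $b_j$ least. By Lemma \ref{l3}(ii), one of $(K,b+e_j)$ and $(K\setminus\{j\},b)$ is marked. Repeat this step. The coordinates outside the original $K$ never change and the vectors stay in $\Sigma_r$, so the process ends. This proves $(*)$.

Fix $t_0$ such that there is a marked pair $(\{k\},b)$ with $b_k\ge t_0$. Write $b_{(1)}\le\dots\le b_{(s)}$ for the coordinates of $b$ in increasing order. Among all such pairs choose one for which
$$(b_{(1)},\dots,b_{(s-1)},-b_{(s)})$$
is lexicographically least. This is possible because $b_{(1)}\ge t_0-r$ and $b_{(s)}\le b_{(1)}+r$. Renumber the factors so that $k=1$ and $b_1\ge\dots\ge b_s$, and consider
$$V_\emptyset(b)\xrightarrow{\ \kappa_1\ }V_{[1]}(b)\xrightarrow{\ \kappa_2\ }\cdots\xrightarrow{\ \kappa_s\ }V_{[s]}(b).$$
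The map $\kappa_1$ is surjective. Otherwise $(\{1\},b+e_1)$ would be marked by Lemma \ref{l3}(ii), contrary to our choice.

Suppose that $\kappa_j$ is not injective for some $j\ge2$. Then $([j-1],b-e_j)$ is marked by Lemma \ref{l3}(i). Let $(\{k\},b')$ be obtained from it by $(*)$. The largest coordinate of $b'$ is at least $b_1\ge t_0$. Its $s-j+1$ smallest coordinates are $b_j-1,b_{j+1},\dots,b_s$, while those of $b$ are $b_j,\dots,b_s$. Since $s-j+1\le s-1$, this again contradicts our choice.

As $V_{[1]}(b)\ne0$, the composite $\kappa_s\cdots\kappa_1$ is nonzero. By Lemma \ref{l1}(iii), $\sO(-b)$ is a summand of $E$, and $-b\in\Sigma_r$.
\end{proof}

\begin{remark}
The proof uses only part of the list (1). For $r=0$ it uses exactly the conditions of \cite{BM}. For $s=2$ and $r=1$, the further groups it needs are $H^l(E(t+1-l,t))$ for $1\le l\le n$, $H^{n+l-1}(E(t-n,t-l))$ for $1\le l\le m$, and those obtained by exchanging the factors. All of them occur in \cite[Theorem 1.4]{BM}, so that theorem is recovered with its original hypotheses.
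\end{remark}

By Theorem \ref{t1}, a subset of $\ZZ^2$ forces splitting as soon as all its two-element subsets do. This fails for three factors.

\begin{proposition}\label{p3}
Let $X=\PP^n\times\PP^m\times\PP^{l}$ with $2\le n\le m$. The set $\{0,-n-1\}\times\{0,-n\}\times\{0\}$ does not force splitting, but each of its two-element subsets does. In particular, a set which forces splitting on $X$ need not be thin.
\end{proposition}

\begin{proof}
The first assertion is Remark \ref{r1}(b). All the two-element subsets but one are totally ordered, so Corollary \ref{c1}(iii) applies to them. The remaining one is a translate of $\Sigma=\{(0,0,0),(n+1,-n,0)\}$, which is not thin. Let $E$ be a vector bundle dominated by $\Sigma$. By Serre duality, $E^\vee$ is dominated by $-\Sigma$.

Let $\pi$ be the projection to $Y=\PP^n\times\PP^m$. For $t\ge-l$, $0<i\le l$ and $u\gg0$ we have $H^i(E(u,u,t))=0$. So $E(0,0,t)$ has no higher direct images under $\pi$ and, by base change, no higher cohomology on any fibre. The same holds for $E^\vee$. On each fibre both $E$ and $E^\vee$ are therefore $0$-regular, hence globally generated, so $E$ is trivial there. Thus $E=\pi^*G$. Twisting by $0$ and by $-l-1$ on the last factor, we find for all $i$, including $0$ and $n+m$,
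\begin{equation}\label{all}
H^i(\sO(u,e))=H^i(\sO(u+n+1,e-n))=0\quad\Longrightarrow\quad H^i(G(u,e))=0 .
\end{equation}

Let $p:Y\to\PP^n$ be the projection. As before, $G(0,e)$ for $e\ge n-m$ and $G^\vee(0,e)$ for $e\ge-m$ have no higher cohomology on the fibres of $p$. By Serre duality and Horrocks' theorem, $G$ splits on every fibre, with degrees in $[-n,0]$. The splitting type is constant, since on a fibre $h^0(G(0,e))$ is an Euler characteristic for $e\ge0$. Hence $G$ has a filtration with successive quotients $B_e\boxtimes\sO(-e)$, $e=0,\dots,n$, where the $B_e$ are vector bundles on $\PP^n$.

Let $0\le e<n$. Then $\sO(u+n+1,e-n)$ has no cohomology. By (\ref{all}), the twists of the bundle $p_*G(0,e)$ have cohomology only where those of $\sO_{\PP^n}$ do. So this bundle is trivial, by Horrocks' theorem. It is an iterated extension of copies of $B_0,\dots,B_e$, with one copy of $B_e$ as the last quotient. By induction on $e$, the bundle $B_e$ is the quotient of a trivial bundle by a trivial subbundle, so it is trivial.

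In the same way $B_n^\vee=p_*G^\vee(0,-n)$ has no intermediate cohomology, so it splits. Thus $G$ is an iterated extension of line bundles. Since $n,m\ge2$, every line bundle on $Y$ has $H^1=0$, and $G$ splits.
\end{proof}

\begin{remark}
For $s\ge3$, Theorems \ref{t2} and \ref{t3} and Corollary \ref{c1} decide the Horrocks property for thin sets, for the sets $\Sigma_r$ and for boxes. By Proposition \ref{p3}, a description of all the sets which force splitting must involve configurations of more than two points. We leave that problem open.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} E. Ballico and F. Malaspina, \emph{Regularity and cohomological splitting conditions for vector bundles on multiprojective spaces}, J. Algebra 345 (2011), 137--149; arXiv:0802.0960.

\bibitem{CM} L. Costa and R. M. Mir\'o-Roig, \emph{Cohomological characterization of vector bundles on multiprojective spaces}, J. Algebra 294 (2005), 73--96; corrigendum, J. Algebra 319 (2008), 1336--1338.

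\bibitem{EES} D. Eisenbud, D. Erman and F.-O. Schreyer, \emph{Tate resolutions for products of projective spaces}, Acta Math. Vietnam. 40 (2015), 5--36.

\bibitem{Ho} G. Horrocks, \emph{Vector bundles on the punctured spectrum of a local ring}, Proc. London Math. Soc. (3) 14 (1964), 689--713.

\bibitem{Ma} D. Maingi, \emph{A cohomological criterion for the splitting of vector bundles on $\PP^{n_1}\times\cdots\times\PP^{n_s}$}, arXiv:2511.22543.

\bibitem{Mi1} C. Miyazaki, \emph{A cohomological criterion for splitting of vector bundles on multiprojective space}, Proc. Amer. Math. Soc. 143 (2015), 1435--1440.

\bibitem{Mi2} C. Miyazaki, \emph{Syzygy theoretic approach to Horrocks-type criteria for vector bundles}, arXiv:2403.17625.

\bibitem{Sa} M. Sayrafi, \emph{Splitting of vector bundles on toric varieties}, arXiv:2412.19793.

\bibitem{Sc} F.-O. Schreyer, \emph{Horrocks splitting on Segre--Veronese varieties}, Math. Z. 300 (2022), 1351--1358.

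\end{thebibliography}

\end{document}
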